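\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thA}{Theorem 3.2}
\newtheorem*{thB}{Theorem 3.3}
\newtheorem*{thC}{Theorem 4.3}
\newtheorem*{thD}{Theorem 5.1}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A trace argument for the exponent of the Schur multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antony, Komma and Thomas proved that the exponent of the Schur multiplier of a finite $p$-group of class at most $p$ divides the exponent of the group. We give a short proof, which regards the power map of a covering group as a trace and evaluates it on a logarithm. It uses neither commutator collection nor regular $p$-groups. The same computation gives the recent extension by Xing and Zheng to class $2p-2$, and improves the bounds for arbitrary class. A brief supplement covers $3$-groups of class $5$.
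\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Its Schur multiplier $M(G)=H_2(G,\ZZ)$ is a subgroup of the exterior square $G\wedge G$. The exponent conjecture associated with I.~Schur is the assertion
\begin{equation}\label{E1}
\exp(M(G))\mid \exp(G).
\end{equation}

It is false in general. A.~J.~Bayes, J.~Kautsky and J.~W.~Wamsley \cite{BKW} found a counterexample of exponent $4$, and M.~Vaughan-Lee \cite{VL1} found counterexamples of exponents $5$ and $9$. On the other hand, B.~Mashayekhy, A.~Hokmabadi and F.~Mohammadzadeh \cite{MHM} established \eqref{E1} for $p$-groups of class less than $p$, and A.~E.~Antony, P.~Komma and V.~Z.~Thomas reached class $p$. The latter authors showed, for odd $p$, that $\exp(\gamma_2(H))\mid\exp(H/Z(H))$ for a $p$-group $H$ of class at most $p+1$. They deduced that $\exp(G\wedge G)\mid\exp(G)$ for a finite $p$-group $G$ of class at most $p$ (\cite[Theorems 3.9 and 3.11]{AKT}; see also \cite{AKT2}).

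The proof in \cite{AKT} combines regular $p$-groups, a lemma of A.~Mann, the collection formula with an exact coefficient, and an elimination by repeated substitution. Vaughan-Lee \cite{VL2} obtained \eqref{E1} up to class $2p-2$ for $p=5,7$ by machine computation. Z.~Xing and S.~Zheng \cite{XZ} have now done so for all odd $p$, by an induction whose base case is the theorem of Antony, Komma and Thomas.

Our aim is to prove these results by one direct computation. If all $q$th powers in $H$ are central, then $(gh)^q=(hg)^q$, so the power map extends to a trace on the group ring. Since $(c^i)^q=(c^q)^i$, this trace takes the value $c^q$ on $\log c$. But the logarithm of a product of commutators has trace zero, as it does for unipotent matrices. It remains to count the denominators of the logarithm. Section 2 contains two elementary lemmas that make this precise, and in Section 3 we obtain the following.

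\begin{thA}
Let $H$ be a group of nilpotency class at most $k$, where $k\ge2$, in which all $q$th powers are central. Then $\exp(\gamma_2(H))\mid q\cdot\lcm(1,2,\dots,\lfloor k/2\rfloor)$.
\end{thA}

The next theorem is an immediate consequence. As $p\le 2p-2$, it contains both theorems of \cite{AKT} quoted above, together with their extensions in \cite{XZ}.

\begin{thB}
Let $p$ be a prime.
\begin{itemize}
\item[(i)] If $H$ is a $p$-group of class at most $2p-1$ in which all $p^n$th powers are central, then $\exp(\gamma_2(H))\mid p^n$.
\item[(ii)] If $G$ is a finite $p$-group of class at most $2p-2$, then $\exp(G\wedge G)$ and $\exp(M(G))$ divide $\exp(G)$.
\end{itemize}
\end{thB}

The last two sections are supplements. In Section 4 we recover \cite[Theorem 4.6]{AKT}, for which another proof appears in \cite{AKT3}.

\begin{thC}
If $p$ is odd and $G$ is a finite $p$-group of class at most $5$, then $\exp(G\wedge G)$ and $\exp(M(G))$ divide $\exp(G)$.
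\end{thC}

In Section 5 we record the bound for arbitrary class and compare it with those in \cite{AKT,KT,XZ}.

\begin{thD}
Let $G$ be a finite $p$-group of class $c\ge1$, and put $r=\lfloor\log_p\frac{c+1}{2}\rfloor$. Then $\exp(G\wedge G)$ and $\exp(M(G))$ divide $p^r\exp(G)$.
\end{thD}

The ingredients are classical. The power map of a covering group was studied by P.~Moravec \cite{Mo}, and it is also the starting point of \cite{AKT,VL2,XZ}. Lemma \ref{L:diff} is a form of a lemma of G.~Higman \cite{Hi}. We use it to see that the power map is polynomial in the sense of I.~B.~S.~Passi \cite{Pa}, an instance of the theory of M.~Lazard \cite{La} and A.~Leibman \cite{Le}. Lemma \ref{L:log} is the identity $\operatorname{tr}\log=\log\det$ in a free ring, the principle behind the group logarithm of R.~Oliver and M.~J.~Taylor (see \cite{CPT}). What is new, to our knowledge, is the use of the power map as the trace in that identity.

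\section{Preparatory Results}

We write $[x,y]=x^{-1}y^{-1}xy$, and commutators are left normed. The lower central series of a group $H$ is denoted by $\gamma_i(H)$. For a ring $A$, we write $[A,A]$ for the \emph{additive} subgroup generated by the elements $ab-ba$.

Let $F$ be the free group on $x_1,\dots,x_r$. For $S\subseteq\{1,\dots,r\}$, let $\delta_S$ be the endomorphism of $F$ that sends $x_i$ to $1$ for $i\in S$ and fixes the other generators. Put $\delta_i=\delta_{\{i\}}$. Given $w\in F$, define
\[
w_0=w,\qquad w_i=w_{i-1}\,\delta_i(w_{i-1})^{-1},\qquad \Delta(w)=w_r .
\]
Thus $\Delta(w)$ is the product of the $2^r$ words $\delta_S(w)^{(-1)^{|S|}}$, in an order that does not depend on $w$.

\begin{lemma}\label{L:diff}
For every $w\in F$ we have $\Delta(w)\in\gamma_r(F)$.
\end{lemma}

\begin{proof}
Let $N_i$ be the normal closure of $x_1,\dots,x_i$. We show that $w_i\in\gamma_i(N_i)$. Since $\delta_i(g)\equiv g$ modulo $N_i$ for all $g\in F$, this holds for $i=1$.

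Let $i>1$. The group $N_{i-1}$ is generated by the conjugates $g^{-1}x_jg$ with $j<i$. As $\delta_i$ fixes $x_j$ and changes $g$ by an element of $N_i$, it fixes each element of $N_{i-1}$ modulo $\gamma_2(N_i)$. Hence it fixes each commutator of weight $i-1$ in elements of $N_{i-1}$ modulo $\gamma_i(N_i)$. By induction $w_{i-1}$ lies in the subgroup generated by these commutators, so $w_i\in\gamma_i(N_i)$.
\end{proof}

For $k\ge2$, put $m=\lfloor k/2\rfloor$ and
\[
\ell_k=\lcm(1,\dots,m),\qquad
P_k(T)=\sum_{j=1}^{m}(-1)^{j-1}\frac{\ell_k}{j}\,T^j\in\ZZ[T].
\]
So $P_k$ is a truncation of $\ell_k\log(1+T)$. Let $A=A_{d,k}$ be the ring of integral polynomials in noncommuting variables $X_1,\dots,X_d$, modulo all monomials of degree greater than $k$. The ideal $J$ generated by the $X_i$ satisfies $J^{k+1}=0$, so $1+J$ is a group.

\begin{lemma}\label{L:log}
If $u\in\gamma_2(1+J)$, then $P_k(u-1)\in[A,A]$.
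\end{lemma}

\begin{proof}
Let $D$ be the derivation of $A$ that multiplies each monomial by its degree, and write $\equiv$ for congruence modulo $[A,A]$. For $v,w\in1+J$,
\[
(vw)^{-1}D(vw)=w^{-1}(v^{-1}Dv)w+w^{-1}Dw\equiv v^{-1}Dv+w^{-1}Dw .
\]
Thus $v\mapsto v^{-1}Dv$ is a homomorphism to the abelian group $A/[A,A]$, and $u^{-1}Du\equiv0$.

Put $a=u-1$. Since $A/J^2$ is commutative, $a\in J^2$, and so $a^mDa\in J^{2m+2}=0$. Also $D(a^j)\equiv ja^{j-1}Da$. Therefore
\[
D(P_k(a))\equiv\ell_k\sum_{j=1}^{m}(-a)^{j-1}Da=\ell_k\,u^{-1}Du\equiv0 .
\]
Now $[A,A]$ is spanned by the differences between monomials and their cyclic rotations. Hence $J/[A,A]$ is free abelian on the rotation classes of monomials of degrees $1,\dots,k$. The map $D$ multiplies each basis element by a positive integer, so it is injective on $J/[A,A]$. It follows that $P_k(a)\equiv0$.
\end{proof}

\section{The commutator subgroup and the Conjecture for $p$-groups of class at most $2p-2$}

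Let $q$ be a positive integer and let $H$ be a \emph{$q$-central} group, meaning that $h^q\in Z(H)$ for all $h\in H$. Write $Z(H)$ additively, and extend $h\mapsto h^q$ to an additive map
\[
\tau\colon\ZZ H\longrightarrow Z(H).
\]
Let $I$ be the augmentation ideal of $\ZZ H$, that is, the additive span of the elements $h-1$.

\begin{lemma}\label{L:trace}
The map $\tau$ has the following properties.
\begin{itemize}
\item[(i)] It vanishes on $[\ZZ H,\ZZ H]$.
\item[(ii)] For $c\in H$ and $f\in\ZZ[T]$, we have $\tau(f(c))=f'(1)\,\tau(c)$.
\item[(iii)] If $H$ has class at most $k$, then $\tau(I^{k+1})=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The elements $(gh)^q$ and $(hg)^q$ are conjugate and central, hence equal.

(ii) Both sides are additive in $f$, and for $f=T^i$ the claim is $(c^i)^q=(c^q)^i$.

(iii) For $h_1,\dots,h_r\in H$ we have
\begin{equation}\label{E2}
\begin{aligned}
\tau\big((h_1-1)\cdots(h_r-1)\big)
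&=\sum_{S\subseteq\{1,\dots,r\}}(-1)^{|S|}\,\tau\Big(\prod_{i\notin S}h_i\Big)\\
&=\Delta\big((x_1\cdots x_r)^q\big)\Big|_{x_i=h_i},
\end{aligned}
\end{equation}
where the products are taken in increasing order of $i$. The second equality holds because the $2^r$ factors of $\Delta((x_1\cdots x_r)^q)$ take central values in $H$. By Lemma \ref{L:diff}, this element lies in $\gamma_r(H)$. Now take $r=k+1$.
\end{proof}

\begin{theorem}\label{T:general}
Let $H$ be a $q$-central group of class at most $k$, where $k\ge2$. Then $\exp(\gamma_2(H))\mid q\,\ell_k$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:trace}(iii), $\tau$ is defined on $\ZZ H/I^{k+1}$. Write $c\in\gamma_2(H)$ as a product of commutators of elements $h_1,\dots,h_d$, and let $u\in A_{d,k}$ be the same product of commutators of $1+X_1,\dots,1+X_d$. The ring homomorphism
\[
A_{d,k}\longrightarrow \ZZ H/I^{k+1},\qquad X_i\longmapsto h_i-1,
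\]
sends $u$ to $c$. So Lemma \ref{L:log} and Lemma \ref{L:trace}(i),(ii) give
\[
0=\tau\big(P_k(c-1)\big)=P_k'(0)\,\tau(c)=\ell_k\,\tau(c).
\]
In multiplicative notation, $c^{q\ell_k}=1$.
\end{proof}

We pass to the multiplier in the usual way. A finite $p$-group $G$ has a Schur cover $H$. This is a finite $p$-group with a subgroup $N\le Z(H)\cap\gamma_2(H)$ such that $N\cong M(G)$ and $H/N\cong G$ \cite[Chapter 2]{Ka}. Moreover $\gamma_2(H)\cong G\wedge G$ \cite[Corollary 2]{BJR}. Since $N$ is central, $H$ is $\exp(G)$-central, and its class exceeds that of $G$ by at most one.

\begin{theorem}\label{T:main}
Let $p$ be a prime.
\begin{itemize}
\item[(i)] If $H$ is a $p^n$-central $p$-group of class at most $2p-1$, then $\exp(\gamma_2(H))\mid p^n$.
\item[(ii)] If $G$ is a finite $p$-group of class at most $2p-2$, then $\exp(G\wedge G)$ and $\exp(M(G))$ divide $\exp(G)$.
\end{itemize}
\end{theorem}

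\begin{proof}
As $\ell_{2p-1}=\lcm(1,\dots,p-1)$ is prime to $p$, Theorem \ref{T:general} gives (i). For (ii), apply (i) to a Schur cover of $G$.
\end{proof}

\section{The Conjecture for $p$-groups of odd order and class at most $5$}

By Theorem \ref{T:main}, only $p=3$ needs attention. In the next two lemmas, $q=3^n$ with $n\ge1$, $s=q/3$, and $H$ is a $q$-central group of class at most $6$. We show that $\tau$ vanishes one step earlier than Lemma \ref{L:trace}(iii) predicts. The first lemma adapts the familiar proof that $2$-Engel Lie rings have class at most $3$.

\begin{lemma}\label{L:top}
The exponent of $\gamma_6(H)$ divides $s$.
\end{lemma}

\begin{proof}
The group $Q=H/Z(H)$ has class at most $5$ and exponent dividing $q$. Let $x,y\in Q$ and $K=\langle x,y\rangle$. Modulo $\gamma_4(K)$ we have the standard identity
\[
(xy)^q\equiv x^qy^q\,[y,x]^{\binom q2}\,[y,x,x]^{\binom q3}\,[y,x,y]^{\binom q2+2\binom q3},
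\]
which here reduces to $[y,x,x]^{\binom q3}[y,x,y]^{2\binom q3}\equiv1$. Multiply this by the same relation with $x^{-1}$ in place of $x$. Since $\gcd(2\binom q3,q)=s$, we get $[y,x,x]^s\in\gamma_4(K)$. If $y\in\gamma_j(Q)$, then $\gamma_4(K)\le\gamma_{j+3}(Q)$.

Consider the Lie ring with homogeneous components $L_i=\gamma_i(Q)/\gamma_{i+1}(Q)$. We have shown that $s[y,x,x]=0$ for $x\in L_1$ and homogeneous $y$. Linearizing in $x$, we see that $s[a,b,c,d]$ is antisymmetric in $a,b,c,d\in L_1$. The Jacobi identity then gives
\[
s[[a,b],[c,d]]=s[a,b,c,d]-s[a,b,d,c]=2s[a,b,c,d].
\]
Exchanging the pairs $(a,b)$ and $(c,d)$ negates the left side and fixes the right side. So $4sL_4=0$, whence $sL_4=0$ and $sL_5=0$. Thus $g^s$ is central for every $g\in\gamma_5(H)$, and $[g,h]^s=[g^s,h]=1$ for all $h\in H$. These commutators generate the abelian group $\gamma_6(H)$.
\end{proof}

For the second lemma we use a theorem of W.~Magnus \cite[Chapter 5]{MKS}: if $F$ is free on $x_1,\dots,x_d$, then the homomorphism $\mu\colon F\to 1+J\subseteq A_{d,k}$ given by $x_i\mapsto1+X_i$ has kernel $\gamma_{k+1}(F)$.

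\begin{lemma}\label{L:six}
We have $\tau(I^6)=0$.
\end{lemma}

\begin{proof}
Take $d=k=r=6$. By Magnus's theorem, $g\mapsto\mu(g)-1$ identifies $\gamma_6(F)/\gamma_7(F)$ with an additive subgroup $B$ of $J^6$. By Lemma \ref{L:diff}, the function
\[
v(t)=\mu\big(\Delta((x_1\cdots x_6)^t)\big)-1\qquad(t\in\ZZ)
\]
takes values in $B$, and $v(0)=0$. Now $1+v(t)$ is a product of factors $(1+a)^{\pm t}=\sum_j\binom{\pm t}{j}a^j$ with $a\in J$ independent of $t$. As $J^7=0$, the function $v$ is a polynomial of degree at most $6$. Its finite differences at $0$ lie in $B$, so Newton's formula gives
\[
v(q)\in\sum_{j=1}^6\binom qj B\subseteq sB.
\]
The inclusion holds because $q\mid j\binom qj$ and $9\nmid j$. Hence $\Delta((x_1\cdots x_6)^q)\in\gamma_6(F)^s\gamma_7(F)$, and the claim follows from \eqref{E2} and Lemma \ref{L:top}.
\end{proof}

\begin{theorem}\label{T:five}
If $p$ is odd and $G$ is a finite $p$-group of class at most $5$, then $\exp(G\wedge G)$ and $\exp(M(G))$ divide $\exp(G)$.
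\end{theorem}

\begin{proof}
For $p\ge5$, use Theorem \ref{T:main}. Let $p=3$ and $q=\exp(G)>1$, and let $H$ be a Schur cover of $G$. The proof of Theorem \ref{T:general} used the class of $H$ only to know that $\tau(I^{k+1})=0$. By Lemma \ref{L:six}, that proof applies with $k=5$ and gives $\exp(\gamma_2(H))\mid 2q$. As $H$ is a $3$-group, $\exp(\gamma_2(H))\mid q$.
\end{proof}

\section{A bound for arbitrary nilpotency class}

\begin{theorem}\label{T:bound}
Let $G$ be a finite $p$-group of class $c\ge1$, and put $r=\lfloor\log_p\frac{c+1}{2}\rfloor$. Then $\exp(G\wedge G)$ and $\exp(M(G))$ divide $p^r\exp(G)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{T:general} to a Schur cover of $G$ with $k=c+1$. The largest power of $p$ dividing $\ell_{c+1}$ is $p^r$.
\end{proof}

For odd $p$ and an integer $r\ge0$, the table lists bounds for $\exp(G\wedge G)$ and the largest class for which each result supplies that bound.

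\begin{center}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|l|c|c|}
\hline
Result & Bound & Largest class\\
\hline
Antony, Komma, Thomas \cite[Theorem 6.5]{AKT} & $(\exp(G))^{r+1}$ & $(p+1)(p-1)^r-1$\\
\hline
Komma, Thomas \cite[Corollary 3.2]{KT} & $p^r\exp(G)$ & $p^{r+1}-1$\\
\hline
Xing, Zheng \cite[Theorem 1.1]{XZ} & $(\exp(G))^{r+1}$ & $(2p-1)p^r-1$\\
\hline
Theorem \ref{T:bound} & $p^r\exp(G)$ & $2p^{r+1}-2$\\
\hline
\end{tabular}
\end{center}

In particular, the conjecture $\exp(M(G))\mid p\exp(G)$ proposed in \cite{AKT} holds up to class $2p^2-2$. The factor $p$ first appears in Theorem \ref{T:bound} at class $2p-1$, where it comes from the term $T^p/p$ of the logarithm. It cannot be dropped in general, since the group of exponent $5$ and class $9$ in \cite{VL1} has a multiplier of exponent $25$.

\end{document}
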